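\documentclass[11pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Compression-Based Acceleration of Alignment:\\ Affine Gaps and Multiple Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two strings of total length $N$, given by straight-line programs of
total size $n$, can be aligned in about $nN$ time. This speedup
depends on the planarity of the dynamic programming graph. Planarity
is lost in two of the main settings in which alignment is used: when
opening a gap has a cost of its own (affine gaps), and when there are
more than two strings. In neither setting was grammar compression
known to save a polynomial factor.

\hspace{10pt} We show that for affine gaps it does. For every rational
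scoring function we compute the distance in
$n^{3-\omega}N^{(1+\omega)/2+o(1)}$ time, where $\omega$ is the
exponent of matrix multiplication. This is truly subquadratic whenever
$n\le N^{1/2-\varepsilon}$.

\hspace{10pt} We also show that fast matrix multiplication is
necessary. Under the combinatorial $k$-Clique conjecture, no
combinatorial algorithm runs in $\mathrm{poly}(n)N^{2-\varepsilon}$
time, even for unit costs and a constant gap-opening penalty. Under the
$k$-Clique conjecture, no algorithm of any kind runs in
$\mathrm{poly}(n)N^{2\omega/3-\varepsilon}$ time, so the $nN$ bound
does not extend to affine gaps. For the longest common subsequence of
$d\ge3$ compressed strings, the same reduction shows that
decompressing and running the $O(N^d)$ dynamic program is essentially
optimal among combinatorial algorithms.
\end{abstract}

\section{Introduction}

Repetitions in a string can save time as well as space: if the input
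consists of few distinct pieces, an algorithm can process each piece
once and reuse the outcome. The usual model for such algorithms is the
\emph{straight-line program} (SLP), a grammar that generates a single
string. Up to logarithmic factors, SLPs capture the Lempel--Ziv family
and most other dictionary compressors~\cite{Rytter}.

Edit distance is the best known success of this approach. Masek and
Paterson~\cite{MP} used the repetitions present in every string to
shave logarithmic factors from the quadratic dynamic program.
Crochemore, Landau and Ziv-Ukelson~\cite{CLZ} handled LZ78 and
run-length encodings. Tiskin~\cite{Tiskin} and Hermelin, Landau,
Landau and Weimann~\cite{HLLW} treated all SLPs at once. For strings
of total length $N$ with SLPs of total size $n$, the algorithm
of~\cite{HLLW} takes $O(nN\log(N/n))$ time for rational scoring
functions and $O(n^{2/3}N^{4/3})$ time for arbitrary ones.
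Gawrychowski~\cite{Gaw} improved the first bound to
$O(nN\sqrt{\log(N/n)})$.

These SLP algorithms all rest on one fact. Two paths that cross in the
alignment graph can exchange their tails for free, and so tables of
distances are Monge matrices. This fact fails for the scoring that is
standard in computational biology, the application that motivates much
of this work. There one pays a penalty for opening each gap, on top of
the cost of its letters~\cite{Gotoh}. With such \emph{affine gaps}, a
path inside a gap can cross another path without meeting it. The fact
also fails for three or more strings, where the graph is a grid of
higher dimension. This leads to the following question:
\begin{quote}
Does compression accelerate sequence alignment when the alignment
graph is not planar?
\end{quote}
For affine gaps we find that the answer is yes, but (under a standard
conjecture) only with the help of fast matrix multiplication. For
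multiple strings we prove the negative half of this statement.

\subsection{Our results}

Let $\omega$ denote the exponent of matrix multiplication. Our first
result is, to our knowledge, the first bound of the form
$\mathrm{poly}(n)N^{2-\varepsilon}$ for affine gaps.

\begin{theorem}\label{thm:alg}
Given SLPs of total size $n$ for two strings of total length $N$, one
can compute their edit distance with affine gaps, for any rational
scoring function, deterministically in
$n^{3-\omega}N^{(1+\omega)/2+o(1)}$ time.
\end{theorem}

For $n\le\sqrt N$, the bound $\omega<2.372$ of~\cite{ADV} gives
$O(n^{0.628}N^{1.686})$, and the recently announced
$\omega\le9/4$~\cite{OpenAI} gives $n^{3/4}N^{13/8+o(1)}$. The method
yields smaller savings for large costs and for weaker compression.

\begin{theorem}\label{thm:ext}
Fix $\varepsilon>0$. The edit distance with affine gaps can be computed
\begin{enumerate}
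\item[(i)] in $O(N^{2-\varepsilon/2000})$ time, if
$n\le N^{1/2-\varepsilon}$ and the costs are integers bounded by
$N^{O(1)}$;
\item[(ii)] in $N^2/2^{\Omega(\sqrt{\log N})}$ time with high
probability, if $n\le N^{1-\varepsilon}$ and the scoring function is
rational.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:alg} is slower than $nN$, and with $\omega=3$ it
saves nothing. The next theorem explains both features. Recall that a
$k$-clique in a graph with $V$ vertices can be detected in
$V^{\omega k/3+O(1)}$ time~\cite{NP}. The \emph{$k$-Clique conjecture}
says that $O(V^{(1-\varepsilon)\omega k/3})$ time is impossible for
all $k\ge3$ and $\varepsilon>0$. Its \emph{combinatorial} version says
that $O(V^{(1-\varepsilon)k})$ time is impossible without fast matrix
multiplication or similar algebraic tools~\cite{ABVclique,ABBK}.

\begin{theorem}\label{thm:affine}
Fix an integer $g\ge15$, and consider edit distance with unit costs
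and gap-opening penalty $g$. Suppose that there are constants
$b,\beta$ such that, over every fixed alphabet, this distance can be
computed from SLPs in $O(n^bN^\beta)$ time. Then for every even $k$,
$k$-Clique can be solved in $O(V^{\beta k/2+c})$ time, with $c$
independent of $k$. Hence $\beta\ge2\omega/3$ under the $k$-Clique
conjecture, and $\beta\ge2$ for combinatorial algorithms under its
combinatorial version.
\end{theorem}

Thus a constant gap-opening penalty raises the combinatorial
complexity of compressed edit distance from about $nN$ all the way to
$N^{2-o(1)}$. A third string has the same effect on the longest common
subsequence (LCS).

\begin{theorem}\label{thm:lcs}
Fix $d\ge3$. Suppose that there are constants $b,\beta$ such that,
over every fixed alphabet, the LCS length of $d$ strings can be
computed from SLPs in $O(n^bN^\beta)$ time. Then for every multiple
$k$ of $d$, $k$-Clique can be solved in $O(V^{\beta k/d+c})$ time,
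with $c$ independent of $k$. Hence $\beta\ge d\omega/3$ under the
$k$-Clique conjecture, and $\beta\ge d$ for combinatorial algorithms
under its combinatorial version.
\end{theorem}

Both lower bounds hold already for $n\le N^{\varepsilon}$, for any
fixed $\varepsilon>0$, and both are tight for combinatorial
algorithms. For general algorithms a gap remains: the exponent for
affine gaps lies between $2\omega/3$ and $(1+\omega)/2$, which are
$1.5$ and $1.625$ if $\omega=9/4$. We do not obtain a polynomial
speedup for $n\ge\sqrt N$, nor any algorithm for $d\ge3$.

The proofs have two main ingredients:
\begin{enumerate}
\item A min-plus product with a matrix that is Monge up to an additive
constant costs essentially no more than a Boolean matrix product.
\item A finite automaton with $d$ highly compressible tapes of length
$N$ can search through about $N^d$ candidate cliques, by moving its
heads along a line with a single bend.
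\end{enumerate}

\subsection{Related Work}

Kim, Amir, Landau and Park~\cite{KALP} handled affine gaps in the
special case of run-length encodings. Abboud, Backurs, Bringmann and
K\"unnemann~\cite{ABBK} proved an $(nN)^{1-o(1)}$ lower bound for the
LCS of two SLPs. Ganesh, Kociumaka, Lincoln and Saha~\cite{GKLS} asked
whether compression helps for $d$ strings, and proved a lower bound of
$(N^{d-1}n)^{1-o(1)}$ against the upper bound $O(N^d)$.
Theorem~\ref{thm:lcs} closes this gap for combinatorial algorithms.
Those two lower bounds come from orthogonal-vectors problems and the
Strong Exponential Time Hypothesis, which we do not use;
see~\cite{Fischer} for the recent developments on that hypothesis.

The paper~\cite{ABBK} also has clique-based lower bounds for parsing,
RNA folding and one-tape automata on compressed strings. We borrow its
idea of storing a tuple in an offset and reading it back from
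compressible tables.

Our algorithm follows the block framework of~\cite{HLLW}, which builds
on the $DIST$ tables of~\cite{AALM}. Speeding up a min-plus product by
subtracting row and column offsets and discarding large entries is a
known technique~\cite{BGSV,VX}. For bounded-difference $x\times x$
matrices, Chi et al.~\cite{CDXZ} achieve $x^{(3+\omega)/2+o(1)}$ time;
for our matrices we get $x^{\omega+o(1)}$. Chen~\cite{Chen} studies a
different relaxation, in which few of the Monge inequalities are
violated.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:block}
describes the algorithm, and Section~\ref{sec:monge} provides its
multiplication routine. Section~\ref{sec:tapes} reduces clique
detection to a problem about automata on compressed tapes, and
Section~\ref{sec:strings} reduces that problem to alignment.
Section~\ref{sec:together} derives the four theorems.

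\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Edit distance with affine gaps:} An alignment of $A$
and $B$ is a left-to-right sequence of deletions, insertions and
substitutions that turns $A$ into $B$; a match counts as a
substitution. A \emph{gap} is a maximal run of deletions or a maximal
run of insertions. Each operation has a nonnegative cost that depends
on its letters, and each gap costs an additional $g$. The distance is
the minimum cost of an alignment. All costs, including $g$, are
integers in $[0,W]$. The scoring function is \emph{rational} if
$W=O(1)$; any fixed table of rational costs can be scaled to this
form. Under \emph{unit costs} a match is free and every other
operation costs $1$.

Gotoh's $O(N^2)$ algorithm~\cite{Gotoh} finds a shortest path in the
following graph. Each grid point $(i,j)$ has three vertices, one for
each \emph{mode} $\circ,\mathsf D,\mathsf I$. At a grid point, going
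from $\circ$ to $\mathsf D$ or $\mathsf I$ costs $g$, and going back
is free. The edges $(i,j,\circ)\to(i+1,j+1,\circ)$,
$(i,j,\mathsf D)\to(i+1,j,\mathsf D)$ and
$(i,j,\mathsf I)\to(i,j+1,\mathsf I)$ carry the substitution, deletion
and insertion costs. Let $F(v)$ be the distance from $(0,0,\circ)$ to
$v$. Then $F(i,j,\circ)$ is the edit distance between the prefixes of
lengths $i$ and $j$.

As in~\cite{CKW}, we avoid infinite distances by adding backward
edges. They lead from $(i+1,j,\circ)$ and from $(i,j+1,\circ)$ to
$(i,j,\circ)$ and cost $2W$. They do not change $F$. Indeed, to drop
the last letter of one prefix from an alignment, we either remove its
operation or turn a substitution into an insertion or deletion, and
this adds at most $W+g\le2W$ to the cost.\\

\noindent\textbf{Straight-line programs:} An SLP of size $n$ is a list
of $n$ rules, each of the form $X_i\to a$ or $X_i\to X_pX_q$ with
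$p,q<i$. It represents the string derived from $X_n$. We use the
following partition, due to Hermelin et al.~\cite{HLLW}; see
also~\cite{GKLS}.

\begin{lemma}[\cite{HLLW,GKLS}]\label{lem:part}
Given an SLP of size $n$ for a string of length at most $N$, and
$1\le x\le N$, one can in $O(n+N)$ time cut the string into $O(N/x)$
phrases of length at most $x$ and label them with $O(n)$ labels, so
that phrases with equal labels are equal.
\end{lemma}

\section{The Batched Block Algorithm}\label{sec:block}

Apply Lemma~\ref{lem:part} to $A$ and to $B$. A pair of phrases spans
a rectangle of the grid, and the subgraph induced by this rectangle is
a \emph{block}. Neighbouring blocks share a side. The \emph{type} of a
block is its pair of labels. There are $O(N^2/x^2)$ blocks of $O(n^2)$
types.

The \emph{inputs} of a block are the grid points on its left and top
sides, and its \emph{outputs} are those on its bottom and right sides.
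Both are numbered from the bottom-left corner to the top-right corner.
For modes $\sigma,\sigma'$, let $DIST^{\sigma\sigma'}[i,j]$ be the
distance within the block from input $i$ in mode $\sigma$ to output
$j$ in mode $\sigma'$. These nine tables are finite and depend only on
the type. Some shortest path to an output uses no backward edge. It
enters the block at an input and then stays inside, so
\begin{equation}\label{eq:out}
F(\text{output }j,\sigma')=\min_{\sigma}\min_i
\bigl(F(\text{input }i,\sigma)+DIST^{\sigma\sigma'}[i,j]\bigr).
\end{equation}

Without affine gaps, the SMAWK algorithm~\cite{SMAWK} evaluates
(\ref{eq:out}) in $O(x)$ time. It does not apply here, because only
the following weaker property survives.

\begin{definition}
An integer matrix $M$ is \emph{$\delta$-Monge} if
$M[i,j]+M[i',j']\le M[i,j']+M[i',j]+\delta$ for all $i\le i'$ and
$j\le j'$.
\end{definition}

\begin{lemma}\label{lem:near}
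Every table $DIST^{\sigma\sigma'}$ is $2g$-Monge.
\end{lemma}
\begin{proof}
Take shortest paths from input $i$ to output $j'$ and from input $i'$
to output $j$. If we ignore modes, these are walks in a plane graph
whose endpoints interleave on the outer face. So they visit a common
grid point. Exchange their tails at this point. Each new path may have
to change its mode there, which costs at most $g$. \qed
\end{proof}

We will evaluate (\ref{eq:out}) for many blocks of one type at once.
This is possible because blocks on one anti-diagonal do not depend on
each other.

\medskip\noindent\textbf{Batched Block Algorithm}
\begin{enumerate}
\item Partition $A$ and $B$ into phrases of length at most $x$.
\item Compute the nine tables of every type, by running Dijkstra's
algorithm from every input vertex. This takes $O(n^2x^3\log N)$ time.
\item Compute $F$ on the first row and column of the grid.
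\item Process the anti-diagonals of blocks in order. Split the blocks
of the current anti-diagonal into \emph{batches} of $x$ blocks of
equal type, with at most one smaller batch per type. Evaluate
(\ref{eq:out}) for each batch by nine min-plus matrix products.
\item Return $F(|A|,|B|,\circ)$.
\end{enumerate}

There are $O(N/x)$ anti-diagonals, so the total number of batches is
\begin{equation}\label{eq:batches}
O(N^2/x^3+n^2N/x).
\end{equation}

\section{Multiplying by an Almost Monge Table}\label{sec:monge}

Let $M$ be an $x\times x$ matrix that is $\delta$-Monge, with
$\delta=O(1)$. Repeating the last row or column preserves this
property, so we may assume that $x$ is a power of two. Given an
integer vector $u$, put $P[i,j]=u[i]+M[i,j]$. We want the minimum of
every column of $P$.

We run the usual divide and conquer for Monge matrices, but we keep
the parts that it would discard. A call receives an interval $I$ of
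rows and a dyadic interval $J$ of columns. If $I$ is empty it does
nothing, and if $|J|=1$ it scans $I\times J$. Otherwise let $J^-$ and
$J^+$ be the halves of $J$, and let $m$ be the first column of $J^+$.
The call scans $I$ to find a row $i_0$ that minimizes $P[i_0,m]$, and
sets
\[
\mu=P[i_0,m],\qquad I^-=\{i\in I:i\le i_0\},\qquad I^+=I\setminus I^-.
\]
It recurses on $(I^-,J^-)$ and $(I^+,J^+)$. It then cuts the two
remaining rectangles $I^-\times J^+$ and $I^+\times J^-$ into
\emph{tasks}, by splitting $I^-$ and $I^+$ into dyadic intervals, at
most two of each length. Every entry of $P$ lies in a task or in a
call with $|J|=1$. The calls at one depth have disjoint row intervals,
so all scans take $O(x\log x)$ time.

Consider a task $I'\times J'$. Let $i_1$ be the last row of $I'$ if
$J'=J^+$, and its first row if $J'=J^-$. Both $i_1$ and $m$ are
determined by the rectangle $I'\times J'$. Hence the matrix
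\[
R[i,j]=M[i,j]-M[i,m]-M[i_1,j]+M[i_1,m]\qquad(i\in I',\ j\in J')
\]
does not depend on $u$. With $\tilde u[i]=P[i,m]-\mu\ge0$ we have
\begin{equation}\label{eq:task}
P[i,j]=\tilde u[i]+R[i,j]+\bigl(\mu+M[i_1,j]-M[i_1,m]\bigr).
\end{equation}

\begin{lemma}\label{lem:small}
If $(i,j)$ lies in a task and $P[i,j]$ is a minimum of column $j$,
then $\tilde u[i]\le\delta$ and $|R[i,j]|\le\delta$.
\end{lemma}
\begin{proof}
For a row $h$ let $\psi(h)=M[h,j]-M[h,m]=P[h,j]-P[h,m]$, so that
$R[i,j]=\psi(i)-\psi(i_1)$. Either $j\ge m$ and $i\le i_1\le i_0$, or
$j<m$ and $i\ge i_1>i_0$. In both cases the $\delta$-Monge property
gives
\[
\psi(i_1)\le\psi(i)+\delta,\qquad \psi(i_0)\le\psi(i_1)+\delta,\qquad
\psi(i_0)\le\psi(i)+\delta .
\]
The inequality $P[i,j]\le P[i_0,j]$ says that
$\tilde u[i]\le\psi(i_0)-\psi(i)$. Thus $\tilde u[i]\le\delta$. Since
$\tilde u[i]\ge0$, we also get
$\psi(i)\le\psi(i_0)\le\psi(i_1)+\delta$. Together with the first
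inequality, this gives $|R[i,j]|\le\delta$. \qed
\end{proof}

To solve a task, replace all entries of $\tilde u$ and $R$ whose
absolute value exceeds $\delta$ by $\infty$, take the min-plus
product, and add the last term of (\ref{eq:task}). Every finite value
obtained for column $j$ is an entry of that column of $P$, and by
Lemma~\ref{lem:small} no column minimum is lost. The truncated product
amounts to $O(\delta^2)=O(1)$ Boolean products, one for each pair of
finite values.

\begin{lemma}\label{lem:count}
One vector creates at most $2x/\max(a,b)$ tasks with $a$ rows and $b$
columns.
\end{lemma}
\begin{proof}
All these tasks are created at one depth. Their row intervals are
disjoint, so there are at most $x/a$ of them. Each of the $x/b$ column
intervals occurs in at most two of them. \qed
\end{proof}

\begin{lemma}\label{lem:mult}
For constant $\delta$, the min-plus product of an arbitrary
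$x\times x$ integer matrix and an $x\times x$ $\delta$-Monge matrix
can be computed in $x^{\omega+o(1)}$ time.
\end{lemma}
\begin{proof}
Create the tasks for all $x$ rows $u$ of the first matrix. Fix one of
the $O(\log^2x)$ shapes $a\times b$, and let $c=\min(a,b)$. There are
$x^2/(ab)$ dyadic rectangles of this shape, and at most $2x^2c/(ab)$
tasks by Lemma~\ref{lem:count}. Collect the tasks of each rectangle in
groups of at most $c$. This gives at most $3x^2/(ab)$ groups. The
tasks of a group share the matrix $R$. They are therefore solved by
$O(1)$ Boolean products of a $c\times a$ and an $a\times b$ matrix,
that is, by $O(ab/c^2)$ products of $c\times c$ matrices. The total
for this shape is $(x^2/c^2)\,c^{\omega+o(1)}\le x^{\omega+o(1)}$.
\qed
\end{proof}

\section{Constructing Compressed Tapes from a Graph}\label{sec:tapes}

We now turn to the lower bounds. A \emph{$d$-tape automaton} has an
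initial state, a different final state, and transitions of the form
$(\sigma;\gamma_1,\dots,\gamma_d;m_2,\dots,m_d;\sigma')$ with
$m_h\in\{1,2\}$. This transition may be taken in state $\sigma$ if
each head $h$ reads $\gamma_h$. It advances head $1$ by one position
and each head $h\ge2$ by $m_h$ positions, and enters state $\sigma'$.
The automaton \emph{accepts} $S_1,\dots,S_d$ if some run leads from
the initial state with all heads at position $0$ to the final state
with each head $h$ at position $|S_h|$.

\begin{lemma}\label{lem:tapes}
Fix $d\ge2$ and $r\ge1$. Given a graph with $V$ vertices, one can
construct in $O(V^{2d+2})$ time a $d$-tape automaton of constant size
and SLPs of size $O(V^{2d+2})$ for strings $S_1,\dots,S_d$, such that
the automaton accepts if and only if the graph has a clique of size
$dr$. The strings are over an alphabet of constant size, and their
lengths are between $V^r$ and $O(V^{r+2d})$.
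\end{lemma}

The rest of this section proves the lemma. Constants may depend on $d$
and $r$. We identify the vertices with the residues modulo $V$.

The idea is as follows. Each head visits one \emph{leaf} of its tape,
and a leaf is named by $r$ digits. The $dr$ digits encode the clique.
A compressible tape cannot display all digits of a leaf in one place.
However, if the heads approach their leaves at equal speed, their
offsets carry the digitwise differences, and these can be read from
tables on the way. This accounts for $(d-1)r$ vertices. The heads then
leave at unequal speeds, which exposes $r$ more. We first carry this
out with $O(V^2)$ letters.

\medskip\noindent\textbf{The layout.} Let $Y_0=1$, and for
$1\le t\le r$ let $L_t=(8r+2)Y_{t-1}$ and $Y_t=VL_t$. By induction,
\begin{equation}\label{eq:sum}
\sum_{i=1}^{t}(V-1)L_i<Y_t\qquad(0\le t\le r).
\end{equation}
A level-$0$ \emph{array} is a single special letter, the leaf. A
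level-$t$ array has length $Y_t$ and consists of $V$ level-$t$
\emph{sections} of length $L_t$, numbered $a=0,\dots,V-1$. Write
$U=Y_{t-1}$. Each level-$t$ section contains a level-$(t-1)$ array at
offsets $[4rU,(4r+1)U)$.

Tape $1$ is a level-$r$ array with $2Y_r$ blanks on each side. Every
other tape is a level-$r$ array with $3Y_r$ blanks on each side. A
leaf is named by the numbers $(a_1,\dots,a_r)$ of the sections that
contain it. Its offset in its level-$t$ section is
\begin{equation}\label{eq:leaf}
\kappa_t+\sum_{i<t}a_iL_i ,
\end{equation}
where $\kappa_t\in[4rU,(4r+1)U)$ does not depend on the leaf.

It remains to fill the rest of section number $a$ of level $t$. For
$0\le j<t$ let
\[
p_j=(4j+2)U,\qquad p'_j=(4r+2+2j)U .
\]
On tape $1$, we put the letter $(\In(t,j),a)$ at offset $p_j$, the
letter $(\Out(t,j),a)$ at offset $p'_j$, and a level-$t$ end marker at
the last offset.

On each other tape, we put two copies of \emph{table $j$}, centred at
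the offsets $p_j$ and $2p'_j-\kappa_t$. For all integers
$z_1,\dots,z_{t-1}$ with $|z_i|\le2(V-1)$, this table has the letter
$(a,z_j\bmod V)$ at displacement $\sum_{i<t}z_iL_i$ from its centre.
Here $z_0=0$. All positions not mentioned are blank.

By (\ref{eq:sum}) and $L_i>4Y_{i-1}$, these displacements are distinct
and have absolute value less than $2U$. So the tables centred at the
$p_j$ are disjoint and lie in $(0,4rU)$. The other centres are $4U$
apart and lie in $((4r+3)U,8rU]$, so their tables are disjoint and lie
in $((4r+1)U,L_t)$. The tapes are therefore well defined.

A table is built in $t-1$ stages from single letters. Stage $i$ joins
$4V-3$ strings of the previous stage, separated by equal runs of
blanks. Each stage has at most $V$ distinct strings, one for each
value of $z_j\bmod V$. So a table needs $O(V^2)$ rules. There are
$O(V)$ distinct tables and sections, and the tapes need $O(V^3)$ rules
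in total.

\medskip\noindent\textbf{The automaton.} The automaton must perform
the \emph{events}
\[
\In(r,0),\dots,\In(r,r-1),\ \dots,\ \In(1,0),\ \mathrm{Leaf},\
\Out(1,0),\ \dots,\ \Out(r,0),\dots,\Out(r,r-1)
\]
in this order, and its state is the number of events performed so far.
In each step it either just moves on or performs the next event. The
rules are these.
\begin{enumerate}
\item The heads $h\ge2$ advance by $1$ per step from the first event
until Leaf, and by $2$ per step from Leaf until the last event. Before
and after, they advance by $1$ or $2$ freely.
\item Between $\In(t,0)$ and $\Out(t,t-1)$, head $1$ may not read a
level-$t$ end marker.
\item The event Leaf requires that all heads read leaves.
\item An event $E\in\{\In(t,j),\Out(t,j)\}$ requires that head $1$
reads a letter $(E,a^1)$ and each head $h\ge2$ reads a table letter
$(a^h,y^h)$. Define vertices by
\begin{equation}\label{eq:vertices}
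v^1=a^2-2a^1,\qquad v^h=a^h-a^1\quad(2\le h\le d)\pmod V,
\end{equation}
where superscripts are indices of tapes. If $j=0$, the vertices
$v^1,\dots,v^d$ must be pairwise adjacent. If $j\ge1$, each of them
must be adjacent to all of $y^2,\dots,y^d$ for an $\In$ event, and to
$y^2$ for an $\Out$ event.
\end{enumerate}

\noindent\textbf{Correctness.} Take an accepting run, and let
$(a^h_1,\dots,a^h_r)$ be the leaf under head $h$ at the event Leaf.
Let $v^1_t,\dots,v^d_t$ be obtained from $a^1_t,\dots,a^d_t$ by
(\ref{eq:vertices}). By rule 2, head $1$ performs all level-$t$ events
in the level-$t$ section of its leaf. By rule 1 and (\ref{eq:leaf}),
the offset of head $h\ge2$ in the level-$t$ section of its own leaf is
\[
p_j+\sum_{i<t}(a^h_i-a^1_i)L_i\ \text{ at }\In(t,j),\qquad
2p'_j-\kappa_t+\sum_{i<t}(a^h_i-2a^1_i)L_i\ \text{ at }\Out(t,j).
\]
Both offsets lie in a copy of table $j$. So at these events
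$a^h=a^h_t$ for all $h$. For $j\ge1$ we have $y^h=v^h_j$ at
$\In(t,j)$, and $y^2=v^1_j$ at $\Out(t,j)$. The tests of rule 4 thus
say exactly that the $dr$ vertices $v^h_t$ are pairwise adjacent.

Conversely, the map (\ref{eq:vertices}) is a bijection, because
$a^1=v^2-v^1$. So every clique of size $dr$ arises from some choice of
leaves. Moving the heads through these leaves according to rule 1
performs all events. At the first event, head $1$ has covered a
distance in $[2Y_r,3Y_r]$ and every other head a distance in
$[3Y_r,4Y_r]$. The ratio is between $1$ and $2$, so the free moves can
reach these positions. The same holds for the distances that remain at
the last event.

\medskip\noindent\textbf{Reducing the alphabet.} The automaton has
$O(1)$ states and $L=O(V^{2d})$ transitions $\tau_0,\dots,\tau_{L-1}$.
The \emph{header} of a transition consists of its two states and its
moves, so there are $O(1)$ headers. Replace each letter $\gamma$ by a
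word of length $4L$. On a tape $h\ge2$, this word has $1$ at positions
$L+i$ and $2(L+i)$ whenever $\tau_i$ reads $\gamma$ on tape $h$, and
$0$ elsewhere. On tape $1$, it has the header of $\tau_i$ at position
$L+i$ whenever $\tau_i$ reads $\gamma$ on tape $1$, a marker at its
last position, and blanks elsewhere.

At the start of a word, the new automaton guesses a header that leaves
the current state. It repeats the moves of this header for $4L$ steps,
up to the marker, and then enters the target state. In one of these
steps it must see the guessed header on tape $1$ while all other heads
read $1$. When head $1$ is at position $L+i$ of its word, head $h$ is
at position $m_h(L+i)$ of its word. So the condition holds if and only
if some transition with this header is applicable. After the $4L$
steps, head $h$ has advanced by $m_h$ words.

The new automaton thus simulates the old one, and it has constant
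size. The $O(V^2)$ words add $O(V^{2d+2})$ rules. This proves
Lemma~\ref{lem:tapes}.

\section{Constructing the Hard Strings}\label{sec:strings}

In this section the automaton has constant size. Its states are
$1,\dots,Q$, where $1$ is initial and $Q\ge2$ is final. Both
constructions increase string lengths and SLP sizes by constant
factors, and take time linear in the size of the SLPs.

\subsection{Two strings with affine gaps}

Here the state of the automaton is the position in $A$ at which a gap
occurs.

\begin{lemma}\label{lem:affine}
Fix $g\ge15$. From a $2$-tape automaton and SLPs for $S_1,S_2$ one can
construct SLPs for strings $A,B$ over an alphabet of constant size,
and a threshold, such that the distance of $A$ and $B$ under unit
costs and gap-opening penalty $g$ is at most the threshold if and only
if the automaton accepts.
\end{lemma}
\begin{proof}
\emph{Step 1: a tiling problem.} Take new symbols $q_1,\dots,q_{2Q}$.
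Let $\hat A$ be obtained from $S_2$ by inserting $q_1\cdots q_{2Q}$
before each letter and appending $q_1\cdots q_{Q-1}$. For each letter
$\gamma$ of $S_1$, in order, we form two \emph{menus} of
\emph{patterns}. The first menu has the patterns
$q_\sigma\cdots q_{\sigma+Q-1}$ for $1\le\sigma\le Q$. For each
transition $(\sigma;\gamma,\gamma';m;\sigma')$, the second menu has
\begin{align*}
&q_{Q+\sigma}\cdots q_{2Q}\;\gamma'\;q_1\cdots q_{\sigma'-1}
&&\text{if }m=1,\\
&q_{Q+\sigma}\cdots q_{2Q}\;\gamma'\;q_1\cdots q_{2Q}\;\gamma''\;
q_1\cdots q_{\sigma'-1}&&\text{if $m=2$, for every letter }\gamma''.
\end{align*}
There are $T=2|S_1|$ menus, and every pattern has at least two
symbols.

In $\hat A$, a pattern of the first kind is followed by
$q_{Q+\sigma}$. A pattern of the second kind is followed by
$q_{\sigma'}$, unless it is a suffix, in which case $\sigma'=Q$. Two
facts follow. The automaton accepts if and only if $\hat A$ is a
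concatenation of one pattern from each menu, in order. Also, two
patterns of the same menu never occur side by side in $\hat A$.

\smallskip\noindent\emph{Step 2: the strings.} Let $f$ be the even
number in $\{g+1,g+2\}$ and let $\eta=2f-2g\in\{2,4\}$. Since
$g\ge15$, we have $f>4\eta$. The \emph{field} of a symbol $z$ is the
word $(z,1)(z,2)\cdots(z,f)$. The string $A$ is $\hat A$ with every
symbol replaced by its field. A pattern is encoded in the same way,
except that in all its fields but the first and the last, every second
letter is replaced by a new letter $\#$. The string $B$ lists the
encoded patterns, menu by menu, with the separator $\#^{2g+f}$ between
any two and at both ends. Up to suffixes of constant length, $A$ and
$B$ are images of $S_2$ and $S_1$ under fixed morphisms.

Define the \emph{gain} of an alignment by counting $+1$ for a match,
$-1$ for a mismatch, $-3$ for a deletion, $0$ for an insertion and
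$-2g$ for a gap. Every letter of $A$ is matched, mismatched or
deleted, and every letter of $B$ is matched, mismatched or inserted.
It follows that the gain equals $2|B|-|A|-2\cdot\text{cost}$. We show
that gain at least $T\eta-2g$ is possible if and only if the automaton
accepts.

If it accepts, align the $T$ chosen patterns with $A$ and insert the
rest of $B$. Each pattern gains $2f$ and there are $T+1$ gaps, for a
total of $T\eta-2g$.

\smallskip\noindent\emph{Step 3: the converse.} Take any alignment. A
\emph{segment} is a maximal run of substitutions whose letters of $B$
lie in one pattern. The parts of the alignment before, between and
after the segments are \emph{links}. A link has no matches, and it
contains a gap or substitutes a whole separator. So it gains at most
$-2g$. If it consumes at least $f$ letters of $A$, it gains at most
$-2g-f$.

A segment that has a match aligns fields with fields, since each
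letter records its position in its field. Call a segment \emph{good}
if it has more than $f/2$ matches in each of the two end fields of its
pattern, and every inner field faces a field of the same symbol. The
inner fields together gain at most $1$, and at most $0$ if the segment
contains them all. An inner field that faces a wrong symbol gains
$-f$. Hence a good segment gains at most $2f$, and any other segment
gains at most $3f/2$.

Let there be $c$ good segments. Each marks an occurrence of its
pattern in $\hat A$. These occurrences are disjoint, because a good
segment covers more than half of every field of its occurrence. They
leave $c+1$ stretches of $\hat A$ uncovered. Let $e$ be the number of
nonempty stretches. Consecutive good segments from the same menu have
a nonempty stretch between them, so $c\le T+e$.

Removing the good segments cuts the alignment into $c+1$ parts, one
for each stretch. A part with $s$ segments has $s+1$ links, so it
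gains at most
\[
-2g+s(3f/2-2g)=-2g-s(f/2-\eta).
\]
A part with no segment and a nonempty stretch gains at most $-2g-f$.
So every part gains at most $-2g$, and at most $-2g-(f/2-\eta)$ if its
stretch is nonempty. The total gain is at most
\[
c\eta-2g-e(f/2-\eta)\ \le\ T\eta-2g-e(f/2-2\eta).
\]
Since $f>4\eta$, a gain of $T\eta-2g$ or more forces $e=0$ and $c=T$.
Then the good segments tile $\hat A$ with one pattern from each menu,
and the automaton accepts. \qed
\end{proof}

\subsection{Three or more strings}

We give the symbols positive integer weights and ask for a common
subsequence of maximum weight. This reduces to LCS by replacing every
symbol of weight $w$ by a run of $w$ copies~\cite{ABVlcs}. To see that
nothing is gained, note that the first letter of a common subsequence
of the expanded strings lies in one run of each string. The letters
that use any of these runs form a prefix of length at most $w$.
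Replace this prefix by one weighted symbol and repeat.

\begin{lemma}\label{lem:lcs}
Fix $d\ge3$. From a $d$-tape automaton and SLPs for $S_1,\dots,S_d$
one can construct SLPs for strings $X_1,\dots,X_d$, over an alphabet
of constant size with constant weights, and a threshold $\Theta$, such
that a common subsequence of weight at least $\Theta$ exists if and
only if the automaton accepts.
\end{lemma}
\begin{proof}
First let every letter of $S_2,\dots,S_d$ record its position modulo
$3$. This at most triples the SLPs. Let the states record the head
positions modulo $3$ as well, and keep only the transitions that are
consistent with these records. The final state records $|S_h|\bmod3$.
Renumber the states so that $1$ is initial and $Q$ is final.

\smallskip\noindent\emph{The symbols.} Identify the transitions with
the numbers $1,2,\dots$. A transition $\tau$ from $\sigma$ to
$\sigma'$ gives two \emph{light} symbols $\tau^-$ and $\tau^+$, with
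\[
\inn(\tau^-)=\sigma,\qquad \out(\tau^-)=\inn(\tau^+)=\tau,\qquad
\out(\tau^+)=\sigma'.
\]
Let $K$ be an upper bound on $Q$ and on the number of transitions. A
light symbol $c$ has weight $2K+\out(c)-\inn(c)$. There are also
\emph{separators} $\$_2,\dots,\$_d$ of weight $4K$. By sorting, we get
two total orders $\prec_2$ and $\prec_3$ on the light symbols such
that, for all transitions $\tau$ and $\rho$,
\[
\tau^+\prec_2\rho^-\iff\out(\tau^+)\le\inn(\rho^-),\qquad
\tau^-\prec_3\rho^+\iff\out(\tau^-)\le\inn(\rho^+).
\]

\noindent\emph{The strings.} For $h\ge2$, replace each letter $\gamma$
of $S_h$ by a \emph{zone} followed by $\$_h$. The zone lists all
symbols $\tau^+$, and those $\tau^-$ for which $\tau$ reads $\gamma$
on tape $h$. Append a last zone with only the symbols $\tau^+$. Zones
are sorted by $\prec_2$ if $h=2$, and by $\prec_3$ if $h\ge3$. To
obtain $X_h$, insert after every symbol a \emph{pad}, namely the word
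$\$_2\$_2\cdots\$_d\$_d$ without its two letters $\$_h$. The $|S_h|$
occurrences of $\$_h$ in $X_h$ are the \emph{own} separators of $X_h$.

To obtain $X_1$, replace each letter $\gamma$ of $S_1$ by
\[
Z^-_\gamma\;\$_2\$_2\;Z^+\;\$_3\$_3\cdots\$_d\$_d .
\]
The zone $Z^-_\gamma$ lists the symbols $\tau^-$ for which $\tau$
reads $\gamma$ on tape $1$, and the zone $Z^+$ lists all $\tau^+$.
Both are sorted by the reverse of $\prec_2$. So $X_1$ has $T=2|S_1|$
zones. We set
\[
\Theta=4K\sum_{h\ge2}|S_h|+2KT+Q-1 .
\]

\noindent\emph{From a run to a subsequence.} For each transition
$\tau$ of an accepting run, write
$\tau^-\,\$_2^{m_2}\,\tau^+\,\$_3^{m_3}\cdots\$_d^{m_d}$. The
resulting word has weight $\Theta$ and is a subsequence of $X_1$. In
$X_h$, match the letters $\$_h$ to the own separators. Then each light
symbol is present in the zone where it is needed. Two light symbols
that need the same zone come in the right order, since the $\out$
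value of the first equals the $\inn$ value of the second. The
remaining separators fit into the pads.

\smallskip\noindent\emph{From a subsequence to a run.} Fix a common
subsequence and its embeddings. Let $c_1,\dots,c_m$ be its light
symbols, and let $z_i\in[1,T]$ be the number of the zone of $X_1$ that
holds $c_i$. Add dummy symbols at the two ends, with $z_0=0$,
$\out(c_0)=1$, $z_{m+1}=T+1$ and $\inn(c_{m+1})=Q$. Let $u_i$ be the
number of unmatched own separators between $c_i$ and $c_{i+1}$, over
all of $X_2,\dots,X_d$. The weight of the subsequence is
$\Theta+\sum_{i=0}^m\phi_i$, where
\[
\phi_i=2K(1+z_i-z_{i+1})+\out(c_i)-\inn(c_{i+1})-4Ku_i .
\]
If $u_i\ge1$ or $z_{i+1}\ge z_i+2$, then $\phi_i<0$. So suppose that
$u_i=0$ and $z_{i+1}\le z_i+1$.

If $z_{i+1}=z_i$, no separator is matched between $c_i$ and $c_{i+1}$.
They then share a zone in both $X_1$ and $X_2$, which is impossible
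because these zones have opposite orders. Hence $z_{i+1}=z_i+1$. We
claim that $\out(c_i)\le\inn(c_{i+1})$. This is clear for $i=0$ and
$i=m$. Otherwise, if $c_i$ has the form $\tau^-$, then $X_1$ has no
$\$_3$ between the two symbols. So they share a zone of $X_3$, and
$c_i\prec_3c_{i+1}$. If $c_i$ has the form $\tau^+$, they likewise
share a zone of $X_2$, and $c_i\prec_2c_{i+1}$. The claim follows.

Thus $\phi_i\le0$ for all $i$. If the weight is at least $\Theta$,
then all own separators are matched, every zone of $X_1$ supplies one
light symbol, and $\out(c_i)=\inn(c_{i+1})$ throughout. The light
symbols therefore spell $\tau_1^-\tau_1^+\tau_2^-\tau_2^+\cdots$ for a
chain of $|S_1|$ transitions from state $1$ to state $Q$.

Place head $h$, before step $t$, at the letter of $S_h$ whose zone
holds $\tau_t^-$. Then $\tau_t$ reads the right letters. Every head
starts at position $0$, since $X_1$ has no separator before its first
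zone. The distance from one position of head $h$ to the next, or from
its last position to $|S_h|$, is the number of letters $\$_h$ matched
in between. This number is $0$, $1$ or $2$. By the records it is
congruent modulo $3$ to the move of the transition, so it equals that
move. This is an accepting run. \qed
\end{proof}

\section{Putting It All Together}\label{sec:together}

\noindent\textbf{Proof of Theorem~\ref{thm:alg}.} If $n>\sqrt N$, the
claimed bound is at least $N^2$, and we run Gotoh's algorithm.
Otherwise we run the batched block algorithm with
$x=\lfloor\sqrt N/n\rfloor$. Then $n^2\le N/x^2$, so by
(\ref{eq:batches}) there are $O(N^2/x^3)$ batches. The tables have
$O(x)$ rows and columns. By Lemmas~\ref{lem:near} and~\ref{lem:mult},
each batch takes $x^{\omega+o(1)}$ time. Step 4 therefore takes
\[
N^{2+o(1)}x^{\omega-3}=n^{3-\omega}N^{(1+\omega)/2+o(1)}
\]
time. Step 2 takes $O(n^2x^3\log N)=O(N^{3/2}\log N)$ time, which is
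within this bound, and the other steps take linear time. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:ext}.} For (i), use
the same $x$, which is now $\Omega(N^\varepsilon)$. All numbers are
then bounded by $x^{O(1)}$. Alman and Vassilevska Williams~\cite{AV}
compute the min-plus product of two $x\times x$ matrices with such
integer entries in $O(x^{2.9995})$ time. With this in place of
Lemma~\ref{lem:mult}, step 4 takes $O(N^2/x^{0.0005})$ time.

For (ii), let $x=\lceil N^{\varepsilon/2}\rceil$ and process the
blocks one at a time, using the tasks of Section~\ref{sec:monge}.
Consider a shape $a\times b$ with $c=\min(a,b)$. By
Lemma~\ref{lem:count}, the tasks of this shape for one block amount to
$O(x/c)$ products of a Boolean vector and a $c\times c$ Boolean
matrix. For each type, these matrices come from a fixed set of size
$O(x^2/c^2)$.

If $c\le\sqrt x$, we compute the products directly, in $O(x^{3/2})$
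time per block. Otherwise we use the randomized algorithm of Larsen
and Williams~\cite{LW}, which multiplies a $c\times c$ Boolean matrix
by $c$ vectors, given online, in $c^3/2^{\Omega(\sqrt{\log c})}$ total
time. For each matrix we restart it after every $c$ vectors, and we
take the majority of $O(\log N)$ independent copies. The completed
sequences of vectors cost $x^2/2^{\Omega(\sqrt{\log N})}$ amortized
time per block. The unfinished sequences, one per matrix, and step 2
cost $n^2x^3\log^{O(1)}N\le N^{2-\varepsilon/2+o(1)}$ in total. \qed

\medskip\noindent\textbf{Proof of Theorems~\ref{thm:affine}
and~\ref{thm:lcs}.} Let $k=dr$, with $d=2$ for
Theorem~\ref{thm:affine}. Apply Lemma~\ref{lem:tapes}, followed by
Lemma~\ref{lem:affine} if $d=2$, or by Lemma~\ref{lem:lcs} and the
expansion of weights if $d\ge3$. In $O(V^{2d+2})$ time, this
combinatorial reduction turns an instance of $k$-Clique into one
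instance of the alignment problem with
\[
n=O(V^{2d+2})\qquad\text{and}\qquad V^{k/d}\le N=O(V^{k/d+2d}).
\]
An $O(n^bN^\beta)$ algorithm thus solves $k$-Clique in
$O(V^{\beta k/d+c})$ time, where $c$ depends only on $b$, $\beta$ and
$d$.

If $\beta<d\omega/3$, then for large $k$ this exponent is at most
$(1-\varepsilon)\omega k/3$ for some $\varepsilon>0$, contrary to the
$k$-Clique conjecture. If $\beta<d$, it is at most $(1-\varepsilon)k$,
contrary to the combinatorial version when the algorithm is
combinatorial. Finally, for any fixed $\varepsilon>0$, the instances
satisfy $n\le N^\varepsilon$ once $k$ and $V$ are large enough. \qed

\end{document}
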